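\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\CA}{{\cal A}}
\newcommand{\CH}{{\cal H}}
\newcommand{\CL}{{\cal L}}
\newcommand{\sla}[1]{{\not\!#1}}

\begin{document}

\begin{center}
{\Large\it Conserved Currents and Unitarity of Matter Fields\\[4pt]
in Non-Abelian Tensor Gauge Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\centerline{\bf Abstract}
\vspace{12pt}

\noindent
The interaction of fermions and bosons with non-Abelian tensor gauge fields is
described by two infinite series of invariant forms, introduced by Savvidy.
Their relative coupling constants have been studied only at the first level.
We treat all levels. We find the combination of forms for which the tensor
currents are conserved over all indices, and show that it has an enhanced
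symmetry which is exact in the gauge coupling. The combinations for which the
free matter fields acquire a gauge symmetry of their own are given by the zeros
of two families of orthogonal polynomials. Using them we list all finite sums
of forms whose free limit is ghost-free. The list ends at the second level.
For states with finitely many components an infinite sum gives no new
particle content, and the current-conserving couplings allow only Dirac and
scalar particles.

\newpage

\section{\it Introduction}

A generalization of the Yang-Mills theory \cite{YM} to charged quanta of
arbitrary spin has to specify how these quanta interact with matter. In the
construction of Savvidy \cite{S1} the gauge fields are the tensors
$$
A^a_{\mu\lambda_1\dots\lambda_s}(x),\qquad s=0,1,2,\dots,
$$
symmetric in the $\lambda$'s. The matter fields are the symmetric
spinor-tensors and tensors
$$
\psi_{\lambda_1\dots\lambda_s}(x),\qquad \phi_{\lambda_1\dots\lambda_s}(x),
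$$
in nontrivial representations $\sigma^a$ and $\tau^a$ of the Lie algebra of a
compact group $G$. It was found in \cite{S2} that each kind of matter admits
two series of gauge invariant forms, so that
\be\label{LFB}
\CL^F=\sum_{s\ge0}f_s\,\CL_{s+1/2}+\sum_{s\ge1}f'_s\,\CL'_{s+1/2},\qquad
\CL^B=\sum_{s\ge0}b_s\,\CL^B_s+\sum_{s\ge1}b'_s\,\CL'^B_s .
\ee
We shall call $s$ the level. The real constants in (\ref{LFB}) are not
restricted by gauge invariance, and it was proposed in \cite{S2} to determine
them from enhanced symmetry and unitarity.

The results of \cite{S2} concern the level $s=1$. The currents of the free
fermions are conserved over all indices when
$$
f'_1=2f_1 .
$$
For $f'_1=-2f_1$ there is a symmetry of Rarita-Schwinger type with a restricted
parameter, and for $b'_1=b_1$ the free bosons have a gauge symmetry. The plane
waves at $f'_1=-2f_1$ were counted in \cite{S3} and interpreted as particles of
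helicity $\pm3/2$. An Abelian Higgs model of the first level was studied
recently in \cite{KK}. For the pure gauge Lagrangian there is a proposal at all
ranks \cite{S4}, but we know of no determination of the constants in
(\ref{LFB}) for $s\ge2$.

In this article we carry out the proposal of \cite{S2} at all levels. The
results are the following.

i) {\it The tensor currents of all ranks are totally symmetric, and covariantly
conserved over every index, when
\be\label{main}
f'_s=2s\,f_s,\qquad b'_s=-2s\,b_s,\qquad s=1,2,\dots
\ee
The matter Lagrangian then has the enhanced symmetry (\ref{exact}), with
unconstrained parameters, at any value of the gauge coupling $g$. The relations
(\ref{main}) are also necessary for the conservation, for every sum of boson
forms and for every finite sum of fermion forms.}

ii) {\it The free rank-$s$ field of the level $s$ has a gauge symmetry exactly
at the couplings (\ref{fgauge}) for fermions and (\ref{bgauge}) for bosons.}
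These are given by the zeros of the circular Jacobi and Gegenbauer polynomials.

iii) {\it A finite sum (\ref{LFB}) with highest level $s$ is ghost-free at
$g=0$ if and only if it is in the following list. The constants of the lower
levels are arbitrary.}
\be\label{list}
\begin{array}{l|c|l|l}
 & s & \mbox{couplings} & \mbox{helicities}\\ \hline
\mbox{fermions} & 0 & f_0>0 & \pm1/2\\
 & 1 & f_1=0 & \mbox{no particles}\\
 & 2 & f_2=0,\ f'_2>0 & \pm1/2\\ \hline
\mbox{bosons} & 0 & b_0>0 & 0\\
 & 1 & b_1=0 & \mbox{no particles}\\
 & 1 & b'_1=b_1>0 & \pm1\\
 & 2 & b_2=0,\ b'_2>0 & 0\\
 & 2 & b'_2=2b_2>0 & \pm2,\ 0
\end{array}
\ee

iv) {\it If an infinite sum is ghost-free, its particles with finitely many
tensor components have one of the helicity contents (\ref{list}). If
(\ref{main}) also holds, they are Dirac or scalar particles.}

Thus the two requirements, conservation and unitarity, can each be solved, and
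for higher spins they are incompatible. In particular, the helicity-$3/2$ modes
of \cite{S3} are accompanied by ghosts.

Our statements concern the matter Lagrangians (\ref{LFB}). We do not claim that
(\ref{exact}) is a symmetry of the pure gauge Lagrangian, or that the entries
of (\ref{list}) remain consistent at $g\ne0$. We do not consider states with
infinitely many nonzero components, nor the later formulation in which indices
are contracted with a transversal projector \cite{S5,S6}.

Section 2 collects all invariant forms into one generating function. Sections 3
and 4 treat the currents of fermions and bosons. In Section 5 we reduce the
free equations to those of the highest level, and in Section 6 we find their
gauge symmetries. Statements iii) and iv) are proved in Sections 7 and 8. The
last section gives the consequences for the masses.

\section{\it Tensor Gauge Fields and the Two Series of Forms}

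We take $\eta_{\mu\nu}={\rm diag}(-,+,+,+)$ and
$\{\gamma_\mu,\gamma_\nu\}=-2\eta_{\mu\nu}$. Following \cite{S1,S2} we collect
the fields with the help of an auxiliary vector $e$, which we leave
unconstrained:
$$
\CA_\mu(x,e)=\sum_s\frac1{s!}A_{\mu\lambda_1\dots\lambda_s}
e^{\lambda_1}\cdots e^{\lambda_s},\qquad
\Psi(x,e)=\sum_s\frac1{s!}\psi_{\lambda_1\dots\lambda_s}
e^{\lambda_1}\cdots e^{\lambda_s},
$$
and similarly for $\Phi(x,e)$ and the gauge parameter $\xi(x,e)$. With
$\nabla_\mu=\partial_\mu-ig\CA_\mu$ the extended gauge transformations are
\be\label{gauge}
\delta\CA_\mu=\nabla_\mu\xi=\partial_\mu\xi-ig[\CA_\mu,\xi],\qquad
\delta\Psi=ig\,\xi\Psi,\qquad \delta\Phi=ig\,\xi\Phi .
\ee
The densities $\bar\Psi\gamma_\mu i\nabla_\nu\Psi$ and
$(\nabla_\mu\Phi)^\dagger\nabla_\nu\Phi$ are invariant. The forms in
(\ref{LFB}) are obtained by expanding them in $e$ and contracting the indices.

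To describe all contractions at once we introduce a dual vector $u$ and put
$t=u^2/2$. For a power series $K(u)$ and a polynomial $P(e)$ define
\be\label{pair}
K[P]=P(\partial_u)K(u)\big|_{u=0},\qquad\mbox{so that}\qquad
K[e^\lambda P]=(\partial_u^\lambda K)[P].
\ee
For example, $t^s[e_{\lambda_1}\cdots e_{\lambda_{2s}}]$ is $s!$ times the sum
of the products $\eta\cdots\eta$ over all pairings of the indices. The
Lagrangians are
\be\label{LK}
\CL^F=K^{\mu\nu}[\bar\Psi\gamma_\mu i\nabla_\nu\Psi],\qquad
\CL^B=-K^{\mu\nu}[(\nabla_\mu\Phi)^\dagger\nabla_\nu\Phi],
\ee
where
\be\label{K}
K^{\mu\nu}=\sum_{s\ge0}\alpha_s\,t^s\eta^{\mu\nu}
+\sum_{s\ge1}\beta_s\,t^{s-1}u^\mu u^\nu,\qquad
(\alpha_s,\beta_s)=(f_s,\tfrac12f'_s)\ \mbox{ or }\ (b_s,-\tfrac12b'_s).
\ee
For $s=0,1$ this reproduces the forms written out in \cite{S2}, without the
boson potential. For $s\ge2$ it fixes their normalization. Every Lorentz
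covariant tensor $K^{\mu\nu}(u)$ has the form (\ref{K}), so these densities
have no other contractions. When the sum is infinite we take the fields to be
polynomials in $e$, and all expressions are finite.

It is convenient to write (\ref{K}) as
\be\label{FH}
K^{\mu\nu}=\partial_u^\mu\partial_u^\nu F+\eta^{\mu\nu}H,\qquad
F=\sum_{s\ge1}\frac{\beta_s\,t^{s+1}}{s(s+1)},\qquad
H=\alpha_0+\sum_{s\ge1}\Big(\alpha_s-\frac{\beta_s}{s}\Big)t^s .
\ee
Both relations (\ref{main}) say that $\beta_s=s\alpha_s$, that is,
{\it $H$ is a constant}. We shall also need
\be\label{box}
\Box_u\,t^{s+1}=2(s+1)(s+2)\,t^s .
\ee

\section{\it Conserved Currents of Fermions}

The variation of $\CL^F$ over the gauge fields is
$gK^{\mu\nu}[j^a_\mu\,\delta\CA^a_\nu]$, where
$j^a_\mu=\bar\Psi\gamma_\mu\sigma^a\Psi$. Omitting a factor $1/r!$, the
currents are
\be\label{J}
J^{a\nu}{}_{\lambda_1\dots\lambda_r}
=g\,K^{\mu\nu}[e_{\lambda_1}\cdots e_{\lambda_r}\,j^a_\mu].
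\ee

Suppose that $H$ is constant. Then
$K^{\mu\nu}=\partial_u^\mu\partial_u^\nu\hat F$ with
$\hat F=\sum_{s\ge0}\alpha_st^{s+1}/(s+1)$, and (\ref{pair}) gives
\be\label{sym}
\CL^F=\hat F[\bar\Psi\,\sla e\;ie^\nu\nabla_\nu\Psi],\qquad
J^a_{\lambda_0\lambda_1\dots\lambda_r}
=g\,\hat F[e_{\lambda_0}e_{\lambda_1}\cdots e_{\lambda_r}\,e^\mu j^a_\mu].
\ee
The currents are totally symmetric, even off shell. The invariance under
(\ref{gauge}) implies, on the equations of motion of the matter fields,
\be\label{cons}
\partial^{\lambda_0}J^a_{\lambda_0\lambda_1\dots\lambda_r}
+gf^{abc}\sum_m\frac1{m!}A^{b\,\rho_0\rho_1\dots\rho_m}
J^c_{\rho_0\dots\rho_m\lambda_1\dots\lambda_r}=0 .
\ee
By symmetry the same law holds for every index. For $s=1$ and $g\to0$ these are
the currents and the conservation laws of \cite{S2}.

The Lagrangian (\ref{sym}) contains the gauge field only through
$e^\mu\CA_\mu$. Let $\zeta_\mu(x,e)$ be an arbitrary Lie algebra valued
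parameter, and put
\be\label{exact}
\delta\CA_\mu=\nabla_\mu\xi+e^\nu\nabla_\nu\zeta_\mu,\qquad
\delta\Psi=ig\,(\xi+e^\mu\zeta_\mu)\Psi .
\ee
Then $\delta(e^\mu\CA_\mu)=e^\nu\nabla_\nu(\xi+e^\mu\zeta_\mu)$, so that
$e^\nu\nabla_\nu\Psi$ transforms in the same way as $\Psi$. Therefore
{\it (\ref{exact}) is an exact symmetry of (\ref{sym})}. At $g=0$ its lowest
components are
$$
\delta A_{\mu\lambda}=\partial_\mu\xi_\lambda+\partial_\lambda\zeta_\mu,\qquad
\delta A_{\mu\nu\lambda}=\partial_\mu\xi_{\nu\lambda}
+\partial_\nu\zeta_{\mu\lambda}+\partial_\lambda\zeta_{\mu\nu}.
$$
These are the enhanced transformations of the free gauge fields \cite{S1,S4},
here without any constraint on $\zeta$. Nonlinear complementary and symmetrized
transformations of the gauge fields alone were considered in \cite{BS,Kon}.

Let us prove the converse for a finite sum. We assume only that, to the lowest
order in $g$, the divergence $\partial^\lambda J^{a\nu}{}_\lambda$ vanishes on
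all local solutions of the free equations. In the rest of this section
$\partial$ and $\Box$ act on $u$. Put
$$
\Gamma^\nu=K^{\mu\nu}\gamma_\mu=\gamma^\nu H+\partial^\nu\sla\partial F .
$$
Take $\Psi=\chi+x^\rho\Psi_\rho(e)$, with a constant spinor $\chi$, along an
eigenvector of some $\sigma^a$ with nonzero eigenvalue. It is a solution if
$\Gamma^\rho[P\Psi_\rho]=0$ for all polynomials $P$. The divergence at $x=0$ is
proportional to ${\rm Re}\,\bar\chi\,\Gamma^\nu[e^\rho\Psi_\rho]$, and $\chi$
is arbitrary. Thus the linear functionals $\Gamma^\nu[e^\rho\Psi_\rho]$ vanish
whenever the finitely many functionals $\Gamma^\rho[P\Psi_\rho]$ do, and they
are linear combinations of the latter:
\be\label{noether}
\partial^\rho\Gamma^\nu=C^\nu(\partial)\,\Gamma^\rho ,
\ee
where $C^\nu$ is a matrix polynomial.

Finite-dimensional representations of the Lorentz group are completely
reducible, so $C^\nu$ can be chosen covariant under Lorentz transformations and
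parity. It can be chosen odd because $\Gamma^\nu$ is even. Hence
$C^\nu=c_1\partial^\nu+c_2\gamma^\nu\sla\partial$, where $c_1,c_2$ are
polynomials in $\Box$, and (\ref{noether}) becomes
$$
\gamma^\nu\partial^\rho(H+c_2\Box F)-\gamma^\rho\partial^\nu c_1H
-\gamma^\nu\sla\partial\gamma^\rho c_2H
+\partial^\nu\partial^\rho\sla\partial\,(1-c_1)F=0 .
$$
The antisymmetric product of three $\gamma$ matrices occurs only in the third
term. So $c_2H$ is constant and this term vanishes. The structure
$\eta^{\nu\rho}\sla u$ then occurs only in the last term. So $(1-c_1)F$ is
linear in $t$ and this term also vanishes. The two remaining terms show that
$c_1H$ and $H+c_2\Box F$ are constants. Applying $1-c_1$ to the second of them
we find that $(1-c_1)H$ is constant. Hence $H$ is constant, and $f'_s=2sf_s$.

The same calculation applies to an infinite sum whenever the conservation law
follows from a finite combination (\ref{noether}) of the field equations.

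\section{\it Conserved Currents of Bosons}

The boson currents are given by (\ref{J}) with
$$
j^a_\mu=i(\nabla_\mu\Phi)^\dagger\tau^a\Phi-i\Phi^\dagger\tau^a\nabla_\mu\Phi .
$$
If $H$ is constant, then
\be\label{symB}
\CL^B=-\hat F[(e^\mu\nabla_\mu\Phi)^\dagger\,e^\nu\nabla_\nu\Phi].
\ee
The currents have the symmetric form (\ref{sym}) and obey (\ref{cons}) in every
index. The transformation (\ref{exact}), with $\Phi$ in place of $\Psi$, is
again an exact symmetry.

For the converse, note that a field linear in $x$ solves the free equations for
any sum of forms, finite or infinite. Take $\Phi=x^\rho+iP(e)x^\sigma$ along an
eigenvector of some $\tau^a$ with nonzero eigenvalue, where $P$ is a real
polynomial and $\rho\ne\sigma$. Then
$j^a_\mu\propto P\,(x^\rho\delta^\sigma_\mu-x^\sigma\delta^\rho_\mu)$, and
$$
\partial^\lambda J^{a\nu}{}_\lambda\ \propto\
K^{\sigma\nu}[e^\rho P]-K^{\rho\nu}[e^\sigma P]
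=(\eta^{\sigma\nu}\partial_u^\rho H-\eta^{\rho\nu}\partial_u^\sigma H)[P].
$$
This vanishes for all $P$ only if $H$ is constant, that is, $b'_s=-2sb_s$.
Statement i) is proved.

\section{\it Euler-Lagrange Equations and Ghosts}

In Sections 5--8 we set $g=0$ and drop the isotopic indices. The two
chiralities of $\Psi$ decouple and are exchanged by parity. We keep one of
them, $\Psi=(\psi_1,\psi_2)$, for which $\sla e$ is represented by
$$
X(e)=\begin{pmatrix}n&\bar z\\ z&\ell\end{pmatrix},\qquad
n=e^0-e^3,\quad \ell=e^0+e^3,\quad z=e^1+ie^2,\quad
e\cdot e=z\bar z-n\ell .
$$
Below $e^2$ always means $e\cdot e$. For a momentum $p$ the kinetic forms are
\be\label{D}
\begin{aligned}
D^F&=H[\Psi^\dagger X(p)\Psi']+F[(pe)\Psi^\dagger X(e)\Psi'],\\
D^B&=-p^2H[\Phi^\dagger\Phi']-F[(pe)^2\Phi^\dagger\Phi'].
\end{aligned}
\ee
Fix $p=(\omega,0,0,k)$ with $k>0$, and write $\varphi$ for either field. Then
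$D=D_0+D_1\omega+D_2\omega^2$ with Hermitian $D_i$, and the field equations are
$D(i\partial_0)\varphi=0$. The charge and the energy are the conserved forms
\be\label{QE}
Q(\varphi,\chi)=\varphi^\dagger D_1\chi
+i(\varphi^\dagger D_2\dot\chi-\dot\varphi^\dagger D_2\chi),\qquad
E(\varphi,\chi)=Q(i\dot\varphi,\chi).
\ee
For fermions $Q$, evaluated on commuting wave functions, is the norm which
enters the canonical anticommutator. {\it We call a Lagrangian ghost-free if
$Q\ge0$ for fermions, or $E\ge0$ for bosons, on all solutions with $k>0$.}

Not every solution is a superposition of plane waves, so we need two criteria.
For a finite sum we use the Smith normal form \cite{GLR},
$$
D(\omega)V(\omega)=U(\omega)\,{\rm diag}(d_1,\dots,d_r,0,\dots,0).
$$
Here $U$ and $V$ are polynomial matrices with polynomial inverses and with
columns $U_i$ and $V_i$, and the $d_i(\omega)$ are nonzero polynomials. The
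{\it gauge solutions} are the combinations of
$V_i(i\partial_0)\epsilon_i(x^0)$, $i>r$, with arbitrary functions
$\epsilon_i$. They are orthogonal to all solutions, because $Q$ is conserved
and the $\epsilon_i$ can be switched off at a later time. The gauge plane waves
of frequency $\omega_0$ are spanned by $V_i(\omega_0)$, $i>r$. Their number is
the dimension of the kernel of $D$ at generic $\omega$.

(A) {\it If a plane wave $\varphi=ve^{-ikx^0}$ has $Q(\varphi,\varphi)=0$ and
is not a gauge wave, then $Q$ and $E$ take both signs.}

Indeed, since $D$ is Hermitian, the $V_i$ with $i>r$ span the orthogonal
complement of $U_1,\dots,U_r$ at generic real $\omega$. By continuity and
linear independence this holds at every real $\omega$. So
$v^\dagger U_i(k)\ne0$ for some $i\le r$. The function
$\chi={\rm Res}_{\omega=k}\,V_ie^{-i\omega x^0}/d_i$ is a solution, and
$v^\dagger D(k)=0$ gives
$$
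Q(\varphi,\chi)={\rm Res}_{\omega=k}\,v^\dagger\,
\frac{D(\omega)-D(k)}{\omega-k}\,\frac{V_i}{d_i}=v^\dagger U_i(k)\ne0,\qquad
E(\varphi,\chi)=kQ(\varphi,\chi).
$$
A null vector of a semidefinite form is orthogonal to all vectors, so neither
form is semidefinite.

(B) {\it Suppose that $D$ has its generic rank at all complex
$\omega\ne\pm k$, and that $Q$ is nondegenerate on the plane waves with
$\omega=\pm k$ modulo gauge waves. Then every solution is a sum of these plane
waves and a gauge solution.}

It is enough to show that the zeros of the $d_i$ are simple. At a multiple zero
the derivative of $DV_i=d_iU_i$ gives $D'V_i=-DV_i'$. On plane waves $Q=D'$. So
the wave $V_i$, which is not a gauge wave, would be orthogonal to all plane
waves, contrary to the assumption.

Now let $s\ge1$ be the highest level of a finite sum. Put
\be\label{ac}
a=s\alpha_s-\beta_s,\qquad c=2(s+2)\beta_s,\qquad
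\langle P\rangle=\frac{t^{s+1}[P]}{2s(s+1)(s+2)} .
\ee
By (\ref{box}) this level contributes $a\langle e^2P\rangle$ to $H[P]$ and
$c\langle P\rangle$ to $F[P]$. Its kinetic form is
$\langle\varphi^\dagger W\varphi'\rangle$, where
\be\label{W}
W^F=a\,e^2X(p)+c\,(pe)X(e),\qquad W^B=-a\,p^2e^2-c\,(pe)^2 .
\ee
Put $e^0=ix$ and regard $(x,\vec e\,)$ as a Euclidean vector. On homogeneous
polynomials of degree $2s+2$ the functional $\langle\cdot\rangle$ is a positive
multiple of the average over the unit sphere $S^3$, since an invariant
functional on this space is unique up to a factor. Let $\varphi_m$ be the part
of $\varphi$ of degree $m$ in $e$. The equation of the level $s$ for
$\varphi_s$ says that $W\varphi_s$ is orthogonal on $S^3$ to all homogeneous
polynomials of degree $s$. Equivalently, $W\varphi_s$ is harmonic:
\be\label{top}
\Box_e(W\varphi_s)=0 .
\ee

The other equations are triangular. For $m<s$, the variation over
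$\varphi_{2s-m}$ expresses a quantity $M_m\varphi_m$ through fields of rank
less than $m$, where $M_m(\omega)$ is a polynomial matrix. The variation over
$\varphi_m$ expresses $M_m^\dagger\varphi_{2s-m}$ through fields of rank less
than $2s-m$.

If $M_m(\omega)\varphi_m=0$, then $W\varphi_m$ is orthogonal on $S^3$ to all
homogeneous polynomials of degree $2s-m$. Its own degree is $m+2\le2s-m$, so it
is orthogonal to itself and vanishes. Therefore $M_m$ is injective whenever
$\det W$ is a nonzero polynomial in $e$. We have
$$
\det W^F=-e^2\big(a^2p^2e^2+c(2a+c)(pe)^2\big).
$$
So for both kinds of matter $M_m$ is injective when $p^2\ne0$. It is injective
for all complex $\omega$ if
\be\label{nondeg}
c(2a+c)\ne0\ \ \mbox{(fermions)},\qquad c\ne0\ \ \mbox{(bosons)}.
\ee
This has two consequences.

(C) {\it Every solution of (\ref{top}) extends to a solution of the full
equations with the same $Q$ and $E$. If (\ref{nondeg}) holds, every solution is
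such an extension.}

To extend a solution, put $\varphi_m=0$ for $m<s$ and solve successively for
$\varphi_{s+1},\dots,\varphi_{2s}$. This is possible because $M_m^\dagger$ has
full row rank at generic $\omega$, so that by the Smith form the differential
equation is solvable for any right-hand side. Since $K$ has degree $2s$, only
$\varphi_s$ contributes to $Q$ and $E$. If (\ref{nondeg}) holds, $M_m$ has a
polynomial left inverse, and $\varphi_0,\dots,\varphi_{s-1}$ vanish one after
another.

The couplings (\ref{main}) have $a=0$ and satisfy (\ref{nondeg}). So in a
finite sum the currents (\ref{sym}) with $r\ge1$ vanish on free waves of
nonzero momentum. They need not vanish when a field of lower rank has a
background value, as it does after symmetry breaking.

\section{\it Gauge Symmetries of Free Fermions and Bosons}

By a gauge symmetry we mean one whose parameter is an arbitrary function. The
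parameter of the transformation of $\psi_\lambda$ at $f'_1=-2f_1$ obeys a wave
equation \cite{S2,S3}, so that transformation is not of this kind.

By homogeneity and complex Lorentz covariance, the solutions of (\ref{top}) at
any $p^2\ne0$ correspond to those at $p=(1,\vec0\,)$. Hence $D$ has its generic
rank for all $\omega\ne\pm k$, and the gauge waves are counted by the solutions
in the rest frame. These form multiplets of spin $j$. A boost along the third
axis preserves the helicity, so {\it each multiplet gives one gauge wave of
each helicity $-j,\dots,j$}. We shall find the multiplets by Christoffel's
classical argument for orthogonal polynomials \cite{Sz}.

Let us begin with the fermions. Write $X(e)=e^0+\hat e$, where
$\hat e^2=\vec e^{\,2}$. On $S^3$ the matrix $q=x-i\hat e$ is unitary,
$2x=q+q^{-1}$, and in the rest frame
$$
W^F=a+c\,xq=\tfrac12(2a+c+cZ),\qquad Z=q^2 .
$$
By the Fischer decomposition \cite{DSS}, a spinor polynomial in $\vec e$ is
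uniquely a sum of terms $\hat e^{\,i}\Omega$, where $\Omega$ is a homogeneous
solution of the three-dimensional Dirac equation. Those of degree $j-1/2$ form
one multiplet of spin $j$. Put
$$
\kappa=j+\tfrac12,\qquad d=s+\tfrac32-j .
$$
On $S^3$ the spin-$j$ part of $\varphi_s$ is then spanned by
$q^{1-d}\,T(Z)\,\Omega$, where $T$ is a polynomial of degree less than $d$.

With $x=\cos\theta$ the eigenvalues of $Z$ are $e^{\pm2i\theta}$. They enter
the scalar product with equal weights, because $\Omega^\dagger\hat e\,\Omega'$
is odd in $\vec e$. The measure is $\sin^{2\kappa}\theta\,d\theta$, which is
the weight $|1-Z|^{2\kappa}$ on the unit circle. The equation (\ref{top}) says
that $(2a+c+cZ)T$ is orthogonal to $1,Z,\dots,Z^{d-1}$. So it is proportional
to the orthogonal polynomial of degree $d$, which is known \cite{Askey}:
\be\label{Pi}
\Pi_{d,\kappa}(Z)=\int_0^1r^\kappa(1-r)^{\kappa-1}(1-r+rZ)^d\,dr
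\ \propto\ \sum_{i=0}^d\binom di(\kappa)_{d-i}\,(\kappa+1)_i\,Z^i .
\ee
Here $(\kappa)_i$ is the rising factorial. To check the orthogonality, note
that
$$
(1-Z)^{2\kappa}\,\Pi_{d,\kappa}
=\Big(\int_0^1-\int_0^Z\Big)(1-v)^\kappa(v-Z)^{\kappa-1}v^d\,dv
$$
contains none of the powers $Z^\kappa,\dots,Z^{\kappa+d-1}$, while
$|1-Z|^{2\kappa}=(-Z)^{-\kappa}(1-Z)^{2\kappa}$.

A solution $T\ne0$ exists exactly when $c\ne0$ and $-1-2a/c$ is a zero of
$\Pi_{d,\kappa}$, and it is then unique up to a factor. Thus {\it the fermions
have a gauge multiplet of spin $j$ if and only if $f'_s\ne0$ and}
\be\label{fgauge}
\Pi_{s+\frac32-j,\,j+\frac12}\Big(-\frac{s+1+2sf_s/f'_s}{s+2}\Big)=0 .
\ee
On the real axis the integral (\ref{Pi}) is positive for even $d$ and strictly
increasing for odd $d$. So there is exactly one such ratio of couplings for
each $j=s+\frac12,\,s-\frac32,\dots$, and none for
$j=s-\frac12,\,s-\frac52,\dots$

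For $j=s+\frac12$ the zero is $Z=-(s+1)/(s+2)$, which means $f_s=0$. At this
point the sum in (\ref{Pi}) for $j=s-\frac32$, $s\ge2$, equals
$-8s(s+1)/(s+2)^2$ and does not vanish. Therefore {\it a multiplet with
$j\ge s-\frac12$ exists only for $f_s=0$, and it is then the only one with
$j\ge s-\frac52$.}

For the bosons $W^B=-(a+cx^2)$ on $S^3$. The spin-$j$ part of $\varphi_s$ is
spanned by $T(x)Y_j(\vec e\,)$, where $Y_j$ is a solid harmonic and $T$ has
degree at most $s-j$ and the parity of $s-j$. The weight is
$(1-x^2)^{j+1/2}$. The equation (\ref{top}) says that $(a+cx^2)T$ is
proportional to the Gegenbauer polynomial $C^{(j+1)}_{s-j+2}(x)$, whose zeros
are real, simple and symmetric about the origin. Thus {\it the bosons have a
gauge multiplet of spin $j$, and then only one, if and only if
\be\label{bgauge}
2s\,b_s=(y-1)\,b'_s,\qquad y=2(s+2)x_0^2,
\ee
where $x_0$ is a positive zero of $C^{(j+1)}_{s-j+2}$.} For the four highest
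spins the equations for $y$ are
$$
\begin{array}{ll}
j=s:\quad y=1,\qquad & j=s-2:\quad (s+1)(y^2-6y)+3(s+2)=0,\\[3pt]
j=s-1:\quad y=3,\qquad & j=s-3:\quad (s+1)(y^2-10y)+15(s+2)=0 .
\end{array}
$$
The two quadratic expressions equal $1-2s$ and $6s+21$ at $y=1$, and $-6s-3$
and $9-6s$ at $y=3$. None of these numbers vanishes. Therefore {\it a multiplet
with $j\ge s-1$ exists only for $b_s=0$ or $b'_s=sb_s$, and it is then the only
one with $j\ge s-3$.}

The series $b'_s=sb_s$ continues the point $b'_1=b_1$ of \cite{S2} to all
levels. Its gauge parameter is transverse and traceless. Transverse parameters
also occur in the Maxwell-like Lagrangians of \cite{CF}, which do not contain
the trace terms present in (\ref{LK}).

\section{\it Ghost-Free Lagrangians}

Consider the plane waves with $p=(k,0,0,k)$, so that $(pe)=-kn$. A variation of
$p$ along the light cone is an infinitesimal Lorentz transformation, and the
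resulting variation of $D$ vanishes between two solutions. Hence
$\partial D/\partial p_\nu$ is proportional to $p^\nu$ on solutions. It follows
that $Q=\partial_\omega D$ is invariant under the little group of $p$, and that
it equals $\frac12(\partial_\omega-\partial_k)D$. From (\ref{D}),
\be\label{norm}
Q^F=H[\psi_1^*\psi'_1]-\tfrac12F[\ell\,\Psi^\dagger X(e)\Psi'],\qquad
Q^B=2k\,H[\Phi^*\Phi']-k\,F[n\ell\,\Phi^*\Phi'].
\ee

We assign to the monomial $n^i\ell^{i'}z^h\bar z^{h'}$ the type
$(w,m)=(i-i',h-h')$, and call $w$ its weight. A spinor has type $(w,m)$ if
$\psi_1$ has type $(w,m)$ and $\psi_2$ has type $(w+1,m+1)$. The helicity is
$m$ for bosons and $m+\frac12$ for fermions. The functionals $F$ and $H$ are
Lorentz invariant and vanish on all types except $(0,0)$. Therefore the field
equations do not mix different types, and by (\ref{norm}) {\it a plane wave of
weight $w$ is orthogonal to all plane waves of weight other than $-w$.}

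For this momentum the equation (\ref{top}) reads
\begin{align}
&c\,\Box_e(n^2\psi_1+n\bar z\psi_2)=0,\qquad
\Box_e\big(c\,nz\psi_1+(c\,n\ell-2ae^2)\psi_2\big)=0,\label{nullF}\\
&c\,\Box_e(n^2\Phi)=0,\label{nullB}
\end{align}
where $\Box_e=4(\partial_z\partial_{\bar z}-\partial_n\partial_\ell)$. Let
$w,m\ge0$ and $s-w-m=2r\ge0$. In the type $(w,m)$ the system (\ref{nullF}) has
$2r+1$ unknown coefficients and $2r$ equations, and (\ref{nullB}) has $r+1$
unknowns and $r$ equations. So {\it each of these types contains a nonzero
solution, for any couplings.}

We can now prove that the conditions (\ref{list}) are necessary. Let the
Lagrangian be ghost-free and $s\ge1$. By (A) and (C), every solution of
positive weight is a gauge wave. The solution of type $(1,s-1)$ requires a
gauge multiplet with $j\ge s-\frac12$ for fermions, or $j\ge s-1$ for bosons.
By Section 6,
\be\label{cand}
f_s=0\quad\mbox{for fermions},\qquad
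b_s=0\ \mbox{ or }\ b'_s=sb_s\quad\mbox{for bosons}.
\ee
If $s\ge3$, the solutions of types $(1,s-3)$ and $(3,s-3)$ are two independent
gauge waves of the same helicity. They require two multiplets with
$j\ge s-\frac52$ for fermions, or $j\ge s-3$ for bosons. At the points
(\ref{cand}) there is only one. Hence $s\le2$.

It remains to examine (\ref{cand}) for $s=1,2$, since $s=0$ is the usual Dirac
or Klein-Gordon field. All these points satisfy (\ref{nondeg}).

For fermions with $f_s=0$ the equations (\ref{nullF}) become
$$
\Box_e(n^2\psi_1+n\bar z\psi_2)=0,\qquad
\Box_e\big((s+2)nz\psi_1+(z\bar z+(s+1)n\ell)\psi_2\big)=0 .
$$
For $s\le2$ each type contains at most three unknowns. Solving type by type,
including negative $w$ and $m$, we get the following bases of solutions:
$$
\begin{array}{ll}
s=1:& (n,0),\ (z,0),\ (\bar z,n),\ (0,\bar z);\\[3pt]
s=2:& (n^2,0),\ (nz,0),\ (z^2,0),\ (2n\bar z,n^2),\ (\bar z^2,2n\bar z),\
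(0,\bar z^2),\\[2pt]
& \Psi_0=(5z\bar z+3n\ell,\ 4nz).
\end{array}
$$
The multiplet $j=s+\frac12$ gives $2s+2$ gauge waves. So no physical wave
remains for $s=1$, and one remains for $s=2$. For $s=2$ the average (\ref{ac})
is $\langle(z\bar z)^i(-n\ell)^{3-i}\rangle=i!\,(3-i)!$, and (\ref{norm}) gives
\be\label{QF}
Q(\Psi_0,\Psi_0)=152a+22c=12f'_2 .
\ee

For bosons with $c\ne0$ the equation (\ref{nullB}) is
$$
(n\partial_n+2)\,\partial_\ell\Phi=n\,\partial_z\partial_{\bar z}\Phi .
$$
It determines $\Phi$ from its arbitrary value at $\ell=0$. The bases of
solutions are
$$
s=1:\ \ n,\ z,\ \bar z;\qquad
s=2:\ \ n^2,\ nz,\ n\bar z,\ z^2,\ \bar z^2,\ \Phi_0=3z\bar z+n\ell ,
$$
and the waves of weight zero have the norms
\be\label{QB}
\begin{aligned}
&Q(z^s,z^s)=Q(\bar z^s,\bar z^s)=2^{s+1}(s!)^2\,k\,b_s,\\
&Q(\Phi_0,\Phi_0)=k(112a+12c)=8k\,(28b_2+b'_2).
\end{aligned}
\ee
For $b_s=0$ there are $2s+1$ gauge waves. This leaves nothing for $s=1$, and
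$\Phi_0$ for $s=2$. For $b'_s=sb_s$ there are $2s-1$ gauge waves. This leaves
$z,\bar z$ for $s=1$, and $z^2,\bar z^2,\Phi_0$ for $s=2$.

In all six cases (\ref{QF}) and (\ref{QB}) show that $Q$ is nondegenerate
modulo gauge waves. The frequency $-k$ is obtained by $p\to-p$ and a rotation,
which preserve the sign of $Q$ for fermions and of $E$ for bosons. By (B) and
(C) the Lagrangian is ghost-free exactly when the norms of the remaining waves
are positive. This gives (\ref{list}) and proves statement iii).

The rank-2 boson at $b'_2=2b_2$ belongs to the known family of Lagrangians
invariant under transverse diffeomorphisms, which describe helicities $\pm2$
and a scalar \cite{BDN,ABGV}. The first step of our argument, (\ref{cand}), is
the analogue for all ranks of the necessity of that symmetry found in those
papers.

The ghost at $f'_1=-2f_1$ can also be seen from the ranks calculated in
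\cite{S3}. The $16\times16$ kinetic matrix is linear in $p$ and invertible for
$p^2\ne0$, so its determinant is proportional to $(p^2)^8$. There are therefore
eight solutions of frequency $k$, and only six of them are plane waves. The
other two grow with time. By (A) the longitudinal waves are not orthogonal to
all solutions, and they cannot be discarded.

\section{\it The Untruncated Lagrangian}

The complete theory of \cite{S1,S2} contains all levels, and one may ask
whether an infinite sum avoids these restrictions. Let $K^{\mu\nu}$ be any
series (\ref{K}) which is ghost-free on the solutions polynomial in $e$.

Plane waves with $p^2\ne0$ are null. Indeed, every variation of such a momentum
is a Lorentz transformation combined with a rescaling, so that
$\partial_\omega D$ vanishes between solutions. Let $S$ be the space of plane
waves with $p=(k,0,0,k)$. The form $Q$ is nonnegative on $S$ and is given by
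(\ref{norm}). The particle states form the quotient $\CH$ of $S$ by the null
vectors. Suppose that $\CH\ne0$.

Multiplication by $e_\lambda$ maps $S$ to itself and is symmetric with respect
to $Q$. So it preserves the null vectors and acts on $\CH$. Waves of nonzero
weight are null. Since $n$ and $\ell$ shift the weight, they act on $\CH$ as
zero. The little group preserves $Q$ and transforms $\ell$ into
$\ell+\epsilon\bar z+\bar\epsilon z+|\epsilon|^2n$, so $z$ and $\bar z$ also
act as zero. (The last step is the observation of \cite{S5} that the
transversal generators vanish when the translations of the little group act
trivially.) Thus
\be\label{trivial}
Q(\varphi,P\chi)=P(0)\,Q(\varphi,\chi)
\ee
for all $\varphi,\chi\in S$ and all polynomials $P(e)$.

Next we show that some nonzero polynomial annihilates both $F$ and $H$. We
write $P\cdot F$ for $P(\partial_u)F$. Take a nonzero wave $\varphi\in S$. The
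field equations, together with $Q(\varphi,nP\varphi)=0$ for all $P$, give for
fermions
$$
\begin{gathered}
n(n\psi_1+\bar z\psi_2)\cdot F=0,\qquad
2\psi_2\cdot H-n(z\psi_1+\ell\psi_2)\cdot F=0,\\
2n|\psi_1|^2\cdot H-n\ell\,\Psi^\dagger X(e)\Psi\cdot F=0,
\end{gathered}
$$
and for bosons
$$
n^2\Phi\cdot F=0,\qquad 2n|\Phi|^2\cdot H-n^2\ell|\Phi|^2\cdot F=0 .
$$
We claim that both systems for $(H,F)$ have rank two. This is clear for bosons,
and for fermions with $n\psi_1+\bar z\psi_2\ne0$. In the remaining case $\Psi$
is a polynomial multiple of $(\bar z,-n)$. The last two rows are then
proportional to $(2,e^2)$ and $(2z\bar z,\,n\ell e^2)$, whose determinant is
$-2(e^2)^2$. By Cramer's rule there is a polynomial $P\ne0$ with
$P\cdot F=P\cdot H=0$.

Such polynomials form an ideal which is invariant under complex Lorentz
transformations. Pass to the Euclidean variables and average $|P|^2$ over
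$SO(4)$. The result is a nonzero real polynomial in $e^2$ which belongs to the
ideal. Up to a factor it is $(e^2)^MR(e^2)$ with $R(0)=1$. By (\ref{box}), a
series in $t$ annihilated by $\Box_u^M$ is a polynomial. Therefore
$$
\tilde K^{\mu\nu}=R(\Box_u)K^{\mu\nu}
$$
{\it is a finite sum} of the form (\ref{K}).

This finite sum is ghost-free. To see this, let $T(e^2)$ be a Taylor polynomial
of $R^{-1/2}$ of order higher than the degree of $\tilde K$. If $\varphi$
solves the equations of $\tilde K$, then $RT\varphi$ solves those of $K$. It
has the same charge and energy, because
$$
K[R^2T^2P]=\tilde K[RT^2P]=\tilde K[P]
$$
for every $P$. In the other direction, every wave in $S$ solves the equations
of $\tilde K$, and by (\ref{trivial})
$$
\tilde Q(\varphi,\chi)=Q(\varphi,R\chi)=Q(\varphi,\chi).
$$
So $\CH$ and the finite-dimensional space $\tilde\CH$ are embedded in one
another by isometries which preserve the helicity. Hence the helicity content
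of $\CH$ is one of those in (\ref{list}).

If $K$ satisfies (\ref{main}), it is the second derivative of a series in $t$.
The same is then true of $\tilde K$, which therefore also satisfies
(\ref{main}). The only entries of (\ref{list}) with this property have $s=0$.
This proves statement iv).

\section{\it Symmetry Breaking and Masses}

The polynomials of Section 6 also give the masses of the matter bosons. Add to
the forms of the level $s$ the invariant mass term
$-\mu^2t^s[\Phi^\dagger\Phi]$ of \cite{S2}. For $p=(M,\vec0\,)$ the function
$W^B$ on $S^3$ becomes $M^2(a+cx^2)-s\mu^2$. The argument which led to
(\ref{bgauge}) shows that the modes of the rank-$s$ field with $M\ne0$ are the
multiplets of spin $j=0,\dots,s$ with
\be\label{mass}
M^2=\frac{2s\,\mu^2}{2s\,b_s-(y-1)\,b'_s},\qquad
y=2(s+2)x_0^2,\qquad C^{(j+1)}_{s-j+2}(x_0)=0,\quad x_0>0 .
\ee
A multiplet disappears from the spectrum exactly at its point of enhanced
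symmetry. For $s=1$ the squared masses are $\mu^2/b_1$ for spin one and
$\mu^2/(b_1-b'_1)$ for spin zero, and $b'_1=b_1$ gives the Proca field.

When the scalar component has a vacuum expectation value $v$, the gauge fields
of all ranks receive the mass term
$$
-g^2K^{\mu\nu}[v^\dagger\CA_\mu\CA_\nu v].
$$
At the couplings (\ref{main}) it involves only their totally symmetric parts,
as (\ref{symB}) shows.

Finally, consider the first level with an arbitrary ratio $h=b'_1/b_1$. Let
$T_{\mu\lambda}$ and $S_{\mu\lambda}$ be the symmetric and antisymmetric parts
of a transverse traceless field $A_{\mu\lambda}$. Their coefficients in the
mass term are proportional to $1-h/2$ and $1+h/2$. On such fields the kinetic
term of \cite{S1,S4} is proportional to
$A^{\mu\lambda}\Box(A_{\mu\lambda}-\frac12A_{\lambda\mu})$, which gives them
the coefficients $1/2$ and $3/2$. For $h\ne2$ the physical masses therefore
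satisfy
\be
\frac{m_S^2}{m_T^2}=\frac{2+h}{3\,(2-h)} .
\ee
At $h=0$ this is the value $1/3$ found in \cite{KK}. At the point $h=1$ used in
\cite{S2} the two masses are equal. The number $3$ obtained there is the ratio
of the coefficients in the mass term, before the kinetic terms are normalized.

\end{document}
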